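\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemme}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbf E}
\newcommand{\U}{\mathbf U}
\newcommand{\G}{\mathbf G}
\newcommand{\Y}{\mathbf Y}
\newcommand{\PP}{\mathbf P}
\newcommand{\vv}{\mathbf v}
\newcommand{\uu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\newcommand{\Veq}{V_{\mathrm{eq}}}
\newcommand{\jv}{\langle \vv\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Generic non-existence for a Vlasov equation\\ with Hall effect and no resistivity}
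\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hybrid models, with kinetic ions and a massless electron fluid, are a standard description of magnetized plasmas. Their kinetic part and their magnetic part, taken separately, are known to behave well near a Maxwellian and near a uniform field. We prove that the coupled model without resistivity does not: for generic Sobolev perturbations of a uniformly magnetized Maxwellian in $\R^3$, however small, there is no solution on any time interval, even if it is allowed to lose almost one third of its derivatives. This holds for the quasineutral model and for every positive Debye length, and the ions may start in thermal equilibrium. The cause is a drift wave, amplified by Landau resonance at a rate proportional to its wave number. We detect it through an ordinary differential equation along each magnetic line, and we also treat closed lines in periodic and toroidal geometry.
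\end{abstract}

\bigskip
\noindent\textbf{Key words:} Hybrid Vlasov model; Hall effect; Ill-posedness; Drift instability.\\[2mm]
\noindent\textbf{Mathematics Subject Classification:} 35Q83, 35R25, 35A01, 82D10

\section{Introduction}

At the scale of the ions, a magnetized plasma is often described by keeping the Vlasov equation for the ions and discarding the electron mass and the displacement current. The ion distribution $f(t,x,\vv)$, the magnetic field $\B(t,x)$ and the electron density $n_e=e^{\phi(t,x)}$ then solve
\begin{equation}\label{model}
\left\{\begin{array}{ll}
-\lambda^2\Delta\phi+e^{\phi}=n_I, &\quad(a)\\[2mm]
\partial_t\B+\nabla\wedge\E=\eta\Delta\B, &\quad(b)\\[2mm]
\partial_tf+\vv\cdot\nabla f+(\E+\vv\wedge\B)\cdot\nabla_\vv f=0, &\quad(c)\\[2mm]
\nabla\cdot\B=0, &\quad(d)
\end{array}\right.
\end{equation}
where $n_I=\int f\,d\vv$ and $\mathbf j=\int\vv f\,d\vv$. The electron velocity $\U$ and the field $\E$ are
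\begin{equation}\label{ohm}
\U=\frac{\mathbf j-\nabla\wedge\B}{n_e},\qquad \E=-T_e\nabla\phi-\U\wedge\B .
\end{equation}
The electron temperature $T_e$, the Debye length $\lambda$ and the resistivity $\eta$ are nonnegative constants.

For $\lambda=0$ this is the quasineutral model on which hybrid simulation codes are built \cite{Lip,Told}, and $\eta=0$ is its collisionless form. The model with $\lambda>0$ is due to Charles, Despr\'es, Perthame and Sentis \cite{CDPS}. They prove the weak stability of finite energy solutions in a bounded domain when the resistivity is positive. Their control of the Hall term comes from the resistive dissipation, and they suggest that this dissipation may be necessary. We are not aware of any earlier result on the solvability of \eqref{model} in Sobolev spaces when $\eta=0$.

Two simpler problems are well understood. If $\B=0$ and $\lambda=0$, one obtains a singular Vlasov equation. Its model case, the Vlasov--Benney equation, is well-posed for Penrose stable data, by a theorem of Han-Kwan and Rousset \cite{HKR}, and it is ill-posed near Penrose unstable profiles \cite{BN,HKN,Bar}. If instead the ions are frozen, one obtains electron magnetohydrodynamics. Jeong and Oh proved that it is ill-posed near certain degenerate fields \cite{JO1}, and well-posed for localized, nonvanishing and nontrapping perturbations of a uniform field \cite{JO2}. These results suggest that \eqref{model} should be well-posed at least near the equilibrium
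\[
\Veq=(\mu,\be_3),\qquad \mu(\vv)=(2\pi T_I)^{-3/2}e^{-|\vv|^2/2T_I},\qquad T_I>0 .
\]
We show that this is false, and that existence itself fails. The temperatures are arbitrary, so the normalization of the uniform field is no restriction.

\paragraph{Initial data and solutions}
The position $x$ ranges over $\Omega=\R^3$, except in section~\ref{sec:closed}. We set $\jv=(1+|\vv|^2)^{1/2}$ and
\[
\|(h,\bb)\|_{m,\rho}=\|\jv^\rho h\|_{H^m(\Omega\times\R^3)}+\|\bb\|_{H^m(\Omega)} .
\]
We fix three integers, the regularity $s$ of the data, the regularity $\sigma$ of the solutions and a weight $r$, with
\begin{equation}\label{indices}
\sigma\le s,\qquad 3\sigma\ge 2s+8,\qquad r\ge 5s .
\end{equation}
For instance $\sigma=s\ge8$ is allowed. The set of data is
\[
\mathcal X=\{V=(f,\B):\ \|V-\Veq\|_{s,r}<\infty,\ f\ge0,\ \inf n_I>0,\ \nabla\cdot\B=0\}.
\]
It is an open subset of a complete metric space, so the complement of a meagre set is dense in it. A \emph{solution} on $[0,T]$ is a pair $V=(f,\B)$, together with $\phi$, which satisfies \eqref{model} in the sense of distributions and for which
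\begin{equation}\label{class}
\mathcal N_T(V):=\operatorname*{ess\,sup}_{0\le t\le T}\big(\|V(t)-\Veq\|_{\sigma,r}+\|\phi(t)\|_{H^\sigma}\big)<\infty .
\end{equation}
By the equations, $V$ is then Lipschitz in time for the norm $\|\cdot\|_{\sigma-2,r-1}$, and its initial value is well defined.

\begin{theo}[Generic non-existence]\label{main}
Let $\Omega=\R^3$, $\lambda\ge0$, $\eta=0$, and assume \eqref{indices}. The data for which \eqref{model} has a solution on some interval $[0,T]$, $T>0$, form a meagre subset of each of the following spaces:
\begin{itemize}
\item[(i)] the whole of $\mathcal X$;
\item[(ii)] the local Maxwellian data $\big(n(x)\mu(\vv-\uu(x)),\B\big)\in\mathcal X$, with the $H^s$ topology on $(n-1,\uu,\B-\be_3)$;
\item[(iii)] when $\lambda=0$, the data $(\mu,\B)\in\mathcal X$ in which only the magnetic field is perturbed.
\end{itemize}
Moreover, if a datum lies outside this meagre set and $V^j$ are solutions on $[0,T]$ with this datum and with resistivities $\eta_j\to0$, then $\mathcal N_T(V^j)\to\infty$, however small $T>0$ is.
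\end{theo}

\begin{rem}
The theorem does not exclude solutions rougher than \eqref{indices} allows, and it does not assert non-existence for $C^\infty$ data. It says nothing about a fixed $\eta>0$.
\end{rem}

The central object is a second order differential equation along the magnetic lines. In section~\ref{sec:prel} we state that a single unstable line is an obstruction to existence (Theorem~\ref{crit}), and we exhibit unstable lines arbitrarily close to $\Veq$. Section~\ref{sec:proof} derives non-existence by testing a supposed solution against a rapidly decaying solution of the adjoint system. Section~\ref{sec:closed} treats closed lines, where the obstruction is an explicit condition at one point. The adjoint solution is built in section~\ref{sec:wkb}, and auxiliary facts are collected in the appendices.

The principle that complex characteristics obstruct the Cauchy problem, and the use of oscillatory asymptotic solutions to show it, go back to Lax \cite{Lax} and Mizohata \cite{Miz}. For nonlinear first order systems, non-existence in a range of Sobolev indices is due to M\'etivier \cite{Met}, see also \cite{NT}. These theorems do not apply to \eqref{model}, which is nonlocal in $\vv$ and has a second order dispersive principal part. We work at frequencies where that part degenerates, with phases that are constant along the magnetic lines. Such phases are borrowed from the theory of ballooning modes \cite{CHT,DG}.

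\section{Preliminaries}\label{sec:prel}

From now on $\eta=0$ unless otherwise stated. We call a datum $(f,\B)\in\mathcal X$ \emph{regular} if all the norms $\|(f,\B)-\Veq\|_{m,\rho}$ are finite and if $f=\mu$, $\B=\be_3$, $\phi=0$ for large $|x|$. Regular data are dense in each of the spaces (i)--(iii), by Lemma~\ref{dense} in Appendix~\ref{ap:ell}. To treat all Debye lengths together, we put
\[
(T_\lambda,\U_\lambda)=(T_e,0)\quad\text{if }\lambda=0,\qquad\quad (T_\lambda,\U_\lambda)=(0,\U)\quad\text{if }\lambda>0 .
\]

\subsection{The field line equation}

Let a regular datum be given. For $y\in\R^2$, let $X(z,y)$ solve $\partial_zX=\B(X)$, with $X=(y,z)$ for $z$ near $-\infty$. The line $X(\cdot,y_0)$ is \emph{open} if $X_3\to+\infty$ as $z\to+\infty$. The same is then true for $y$ in a small disc $D$ around $y_0$, and $X$ is a volume preserving diffeomorphism from $\R\times D$ onto a tube. The lines are straight for large $|z|$, so $X$ and its inverse have bounded derivatives of every positive order. In the tube we have $\partial_z=\B\cdot\nabla$.

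We choose $\xi_-\in\R^2\setminus\{0\}$, define the phase $S^{in}$ by $S^{in}(X(z,y))=\xi_-\cdot y$, and set
\begin{equation}\label{geom}
\xi=\nabla S^{in},\qquad \bd=\frac{\B\wedge\xi}{|\B|^2},\qquad \kappa=\nabla\cdot(n_e\bd)=\xi\cdot\nabla\wedge\frac{n_e\B}{|\B|^2}.
\end{equation}
The vectors $\B,\bd,\xi$ are orthogonal, with lengths bounded above and below. For $\im\zeta>0$ we define
\begin{equation}\label{resp}
\chi=-\int_{\R^3}\frac{\xi\cdot\nabla_\vv f}{\zeta+(\vv-\U)\cdot\xi}\,d\vv,\qquad M=\frac{\chi}{1+T_\lambda\chi/n_e},\qquad \omega=\zeta-\U_\lambda\cdot\xi .
\end{equation}
We only consider the values of $\zeta$ for which $1+T_\lambda\chi/n_e$ vanishes nowhere on the line. The \emph{field line equation} is
\begin{equation}\label{line}
H(y,\zeta)w:=\partial_z\big(|\bd|^2\partial_zw\big)+Qw=0,\qquad Q=\zeta\Big(\frac{n_e^2}{|\B|^2}\,\zeta+\omega M-\kappa\Big).
\end{equation}
Near $z=\pm\infty$ its coefficients do not depend on $z$, and it becomes $\partial_z^2w+Q_\mu(\zeta/|\xi|)w=0$. The function $Q_\mu$ is studied in Appendix~\ref{ap:max}, and it takes no value in $[0,\infty)$. Hence \eqref{line} has solutions $w_\pm$ equal to $e^{\mp\nu_\pm z}$ near $\pm\infty$, with $\re\nu_\pm>0$. Their Wronskian
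\[
\mathcal W(y,\zeta)=|\bd|^2\,(w_-\partial_zw_+-w_+\partial_zw_-)
\]
is defined on an open set, is smooth in $y$ and is holomorphic in $\zeta$.

\begin{defi}
An open line is \emph{unstable} if, for some $\xi_-$, the function $\mathcal W(y_0,\cdot)$ has an isolated zero $\zeta_0$ with $\im\zeta_0>0$. We denote by $w_0$ a corresponding nonzero solution of \eqref{line} that decays at both ends.
\end{defi}

\begin{theo}[Obstruction by one line]\label{crit}
Let $(f^{in},\B^{in})$ be a regular datum with an unstable line, and let $\mathcal O$ be any open ball that meets this line. Let $\mathcal Y$ be the closure in $H^s$ of the divergence free fields in $C_c^\infty(\mathcal O)$. In a neighborhood of $0$ in $\mathcal Y$, the fields $\bb$ for which the datum $(f^{in},\B^{in}+\bb)$ has a solution form a meagre set.
\end{theo}

This is proved in section~\ref{sec:proof}. Its hypothesis can be met by very small perturbations.

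\begin{prop}[Unstable lines near the equilibrium]\label{bubble}
For small $\ep>0$ there is a regular local Maxwellian datum $V_\ep$, with $n_I=n_e=1$, for which the $x_3$ axis is an unstable line, and $\|V_\ep-\Veq\|_{m,\rho}\le C_{m,\rho}\,\ep^{1/8}$ for all $m,\rho$. If $\lambda=0$, its ion distribution is $\mu$.
\end{prop}

\begin{proof}
Let $L=\ep^{-7/4}$. Let $0\le\varpi_L(x_3)\le1$ be equal to $1$ for $|x_3|\le L$ and to $0$ for $|x_3|\ge L+1$, with derivatives bounded independently of $L$. Let $\Gamma(x_1,x_2)\in C_c^\infty$ be equal to $1$ near the origin. We take
\[
V_\ep=\Big(\mu,\ \be_3-\ep\nabla\wedge\big(\tfrac12x_2^2\,\Gamma\varpi_L\,\be_1\big)\Big)\ \text{ if }\lambda=0,\qquad
V_\ep=\big(\mu(\vv-\ep\Gamma\varpi_L\be_1),\ \be_3\big)\ \text{ if }\lambda>0 .
\]
The perturbation has size $\ep L^{1/2}=\ep^{1/8}$. In both cases $\B=\be_3$ on the axis and $B_1=0$ everywhere, so $S^{in}=x_1$ is an admissible phase and $|\bd|=1$ on the axis. There we find $\U\cdot\xi=\kappa=-\ep\varpi_L$ in the first case, and $\U\cdot\xi=\ep\varpi_L$, $\kappa=0$ in the second. With the function $M_\mu$ of Appendix~\ref{ap:max}, this gives respectively
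\[
Q=\zeta\big[\zeta+\ep\varpi_L+\zeta M_\mu(\zeta+\ep\varpi_L)\big],\qquad
Q=\zeta\big[\zeta+(\zeta-\ep\varpi_L)M_\mu(\zeta)\big].
\]
For $|z|\le L$ both formulas read
\[
Q=Q_0(\zeta):=\zeta\,\big[\zeta'+(\zeta'-\ep)M_\mu(\zeta')\big],
\]
where $\zeta'=\zeta+\ep$ if $\lambda=0$ and $\zeta'=\zeta$ if $\lambda>0$.

By Lemma~\ref{maxw}, $M_\mu(\zeta)=M_0+iM_1\zeta+O(\zeta^2)$ with $M_0,M_1>0$. The implicit function theorem gives a zero $\zeta_*$ of the bracket, with
\begin{equation}\label{root}
\zeta_*'=\frac{M_0}{1+M_0}\,\ep+i\,\frac{M_0M_1}{(1+M_0)^3}\,\ep^2+O(\ep^3).
\end{equation}
Thus $\im\zeta_*$ is positive and of exact order $\ep^2$, while $|\zeta_*|$ and $|Q_0'(\zeta_*)|$ are of exact order $\ep$. We look for $\zeta$ in the form
\[
\zeta=\zeta_*+\frac{\Theta}{L^2Q_0'(\zeta_*)},\qquad |\Theta-\pi^2/4|\le1 .
\]
Then $\zeta-\zeta_*=O(\ep^{5/2})$. In particular $\im\zeta>0$, and $\Lambda^2:=L^2Q_0(\zeta)=\Theta+O(\ep^{3/2})$.

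For these $\zeta$, the exponents $\nu_\pm=(-Q_\mu(\zeta))^{1/2}$ have modulus of exact order $\ep$, and $Q=O(\ep^2)$ on the whole line. Integrating \eqref{line} across the two unit intervals $L\le|z|\le L+1$, we get $w_\pm(\pm L)\neq0$ and
\[
m_\pm:=\frac{\partial_zw_\pm}{w_\pm}(\pm L)=\mp\nu_\pm+O(\ep^2),\qquad\text{so that}\qquad \frac1{Lm_\pm}=O(\ep^{3/4}).
\]
On $[-L,L]$ the solution $w_-$ is proportional to
\[
w(z)=\frac{1}{Lm_-}\cos\frac{\Lambda(z+L)}L+\frac1\Lambda\sin\frac{\Lambda(z+L)}L .
\]
The Wronskian therefore vanishes exactly where
\[
w(L)-\frac{\partial_zw(L)}{m_+}=\frac{\sin2\Lambda}{\Lambda}+O(\ep^{3/4})
\]
does. This holomorphic function of $\Theta$ converges uniformly to $\sin(2\sqrt\Theta)/\sqrt\Theta$, which has a simple zero at $\pi^2/4$. Hurwitz's theorem gives an isolated zero for small $\ep$.
\end{proof}

\subsection{Physical considerations}

The following comments are not used in the proofs. Equation \eqref{line} describes waves with a large wave vector $k\xi$ across the field, a wavelength of order one along it, and a frequency $k\zeta$ in the frame of the electrons. The ions have no time to gyrate, and $\chi$ is their unmagnetized response. In a uniform plasma these waves are Landau damped.

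Consider $\lambda=0$ and a current across the field. The ions and the electrons then drift at different speeds, and the resonance amplifies a wave whose phase speed lies between the two. There is no threshold: \eqref{root} gives a growth rate of order $\ep^2k$ for a current of size $\ep$. The wave can escape by propagating along the line, and the length $L$ in Proposition~\ref{bubble} is chosen so that the gain exceeds this loss.

\begin{rem}[Related instabilities]
This mechanism is known in plasma physics as that of the lower hybrid drift and modified two-stream instabilities \cite{MOBO,DGWH}. A fluid relative is the Rayleigh--Taylor instability with unmagnetized ions \cite{HLH}. In a real plasma the growth is cut off at the electron scales, which \eqref{model} does not contain. Spurious effects of massless electrons in finely resolved simulations are discussed in \cite{OJ}.
\end{rem}

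\begin{rem}[The role of the ions]
Theorem~\ref{crit} and Proposition~\ref{bubble} give data without solution for which $\B-\be_3$ is compactly supported and small in $C^1$. Along the Hamiltonian flow of $(\B\cdot\xi)|\xi|$ one then has $\dot x_3\ge|\xi|/2$ and $|\dot\xi|\le C|\xi|^2$, so these fields are nontrapping. By \cite[Theorem 1.1]{JO2}, electron magnetohydrodynamics is locally well-posed for the very same initial fields. The failure is thus due to the coupling with the ions.
\end{rem}

\section{Proof of the non-existence theorems}\label{sec:proof}

For $N\ge1$, let $\mathcal F_N\subset\mathcal X$ be the set of data that have a solution on $[0,1/N]$ with $\mathcal N_{1/N}(V)\le N$. Every datum with a solution belongs to some $\mathcal F_N$. Both theorems will follow from the next statement.

\begin{prop}[Forbidden oscillations]\label{key}
Let $V^{in}=(f^{in},\B^{in})$ be a regular datum with an unstable line, and let $\mathcal O$ be an open ball that meets this line. There are divergence free fields $\bb_k\in C_c^\infty(\mathcal O)$, $k\ge1$, with
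\begin{equation}\label{bk}
\|\bb_k\|_{H^m}\le C_m\,k^{m-s-1/2}\qquad(m\ge0),
\end{equation}
such that, for every $N$, the datum $(f^{in},\B^{in}+\bb_k)$ lies outside $\mathcal F_N$ for all large $k$.
\end{prop}

\subsection{A priori bounds}

No uniqueness or stability is available, so we compare a supposed solution with the formal one. The equations determine a formal power series in $t$ starting from $V^{in}$. Indeed, \eqref{model}-b) and c) give the coefficient of order $l+1$ of $(f,\B)$ from the previous ones. Then \eqref{model}-a) gives that of $\phi$, by inverting $n_e-\lambda^2\Delta$ (Lemma~\ref{ell}).

By Borel's lemma there are $\bar V=(\bar f,\bar\B)$ and $\bar\phi$ with this Taylor series, such that $\bar V-\Veq$ and $\bar\phi$ are smooth in $t\in[0,1]$ with values in all our weighted Sobolev spaces. They satisfy $\nabla\cdot\bar\B=0$, and they solve the other equations up to \emph{flat} errors, by which we mean errors that are $O(t^l)$ for every $l$, with all their derivatives. Barred quantities refer to $\bar V$, and $\bar{\mathbf F}=\bar\E+\vv\wedge\bar\B$.

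The linearization at $\bar V$ acts on $W=(h,\bb)$ and $\psi$ through
\begin{equation}\label{lin}
\begin{aligned}
\mathcal L_1&=\partial_th+\vv\cdot\nabla h+\bar{\mathbf F}\cdot\nabla_\vv h+(\delta\E+\vv\wedge\bb)\cdot\nabla_\vv\bar f,\\
\mathcal L_2&=\partial_t\bb+\nabla\wedge\delta\E,\qquad\qquad
\mathcal L_3=(\bar n_e-\lambda^2\Delta)\psi-\int h\,d\vv,
\end{aligned}
\end{equation}
where
\[
\delta\E=-T_e\nabla\psi-\delta\U\wedge\bar\B-\bar\U\wedge\bb,\qquad
\delta\U=\frac1{\bar n_e}\Big(\int\vv h\,d\vv-\nabla\wedge\bb\Big)-\psi\,\bar\U .
\]
We set $\ell=\lfloor(\sigma-3)/2\rfloor$. It follows from \eqref{indices} that
\begin{equation}\label{count}
3+2\ell\le\sigma\le s,\qquad \sigma+\ell\ge s+2,\qquad 4s+\ell\le r .
\end{equation}

\begin{prop}[Estimate of the remainder]\label{apriori}
Let $\bb_k$ satisfy \eqref{bk}, and let $V$ be a solution on $[0,T]$, $T\le1$, with datum $(f^{in},\B^{in}+\bb_k)$ and $\mathcal N_T(V)\le N$. Set $W=V-\bar V$, $\psi=\phi-\bar\phi$ and $R=\mathcal L(W,\psi)$. Then
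\begin{equation}\label{rest}
\|\jv^{4s-1}R_1\|_{L^2_\vv H^{\sigma-2}_x}+\|R_2\|_{H^{\sigma-2}}+\|R_3\|_{H^{\sigma-1}}\le C\Big(t+\frac1k\Big)^{\ell},
\end{equation}
where $C$ may depend on $N$ but not on $k$.
\end{prop}

\begin{proof}
We use the product rules recalled in Appendix~\ref{ap:ell}. Subtracting the two Poisson equations, we see that $(c-\lambda^2\Delta)\psi-\int h\,d\vv$ is flat, where $c=\int_0^1e^{\bar\phi+\vartheta\psi}d\vartheta$. Lemma~\ref{ell} gives
\[
\|\psi\|_{H^m}\le C(\|W\|_{m,3}+t^\ell),\qquad m\le\sigma .
\]
Since $\U\wedge\B$ is a smooth function of $(\mathbf j,\B,\nabla\B,\phi)$, we obtain
\[
\|\E-\bar\E\|_{H^{m-1}}\le C(\|W\|_{m,3}+t^\ell)\quad(1\le m\le\sigma),\qquad
\|\E-\bar\E-\delta\E\|_{H^{\sigma-1}}\le C(\|W\|_{3,3}+t^\ell).
\]

The first of these bounds and the evolution equations give, for $3\le m\le\sigma-2$ and $3\le\rho\le r-1$,
\[
\|W(t)\|_{m,\rho}\le\|\bb_k\|_{H^m}+C\int_0^t\|W\|_{m+2,\rho+1}\,dt'+Ct^\ell .
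\]
We iterate this $\ell$ times from $(m,\rho)=(3,4s)$. The last norm is bounded, by \eqref{count}. Also $\|\bb_k\|_{H^{3+2l}}\le Ck^{l-\ell}$ for $l\le\ell$. Hence
\begin{equation}\label{low}
\|W(t)\|_{3,4s}\le C\sum_{l=0}^{\ell}t^lk^{l-\ell}\le C\Big(t+\frac1k\Big)^\ell .
\end{equation}

Up to flat terms, the remainders are
\[
R_1=-(\E-\bar\E-\delta\E)\cdot\nabla_\vv\bar f-(\E-\bar\E+\vv\wedge\bb)\cdot\nabla_\vv h,
\]
\[
R_2=-\nabla\wedge(\E-\bar\E-\delta\E),\qquad R_3=-\bar n_e(e^\psi-1-\psi).
\]
For the second term of $R_1$ we apply \eqref{tame} at fixed $\vv$ and integrate. Each resulting product has one factor bounded by $C(\|W\|_{3,4s}+t^\ell)$ and one factor bounded in terms of $N$. The other terms are covered by the bounds above and by \eqref{moser}. We conclude with \eqref{low}.
\end{proof}

\subsection{The duality argument}

For a test function $Z=(g(t,x,\vv),\ba(t,x),q(t,x))$ we set
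\[
\PP=\int\bar f\,\nabla_\vv g\,d\vv,\qquad \G=\PP-\nabla\wedge\ba,\qquad \Y=\frac{\bar\B\wedge\G}{\bar n_e},
\]
and we define the adjoint system
\begin{equation}\label{adj}
\begin{aligned}
\mathcal L_1^\dagger Z&=\partial_tg+\vv\cdot\nabla g+\bar{\mathbf F}\cdot\nabla_\vv g-\vv\cdot\Y+q,\\
\mathcal L_2^\dagger Z&=\partial_t\ba+\nabla\wedge\Y+\bar\U\wedge\G+\int\bar f\,\nabla_\vv g\wedge\vv\,d\vv,\\
\mathcal L_3^\dagger Z&=T_e\nabla\cdot\PP+\bar n_e\bar\U\cdot\Y-(\bar n_e-\lambda^2\Delta)q .
\end{aligned}
\end{equation}
Brackets denote the bilinear $L^2$ pairing at a fixed time. When \eqref{lin} is paired with $Z$, the terms containing $\delta\E$ add up to $-\int\delta\E\cdot\G$, and
\[
\int\delta\E\cdot\G=\int\psi\,(T_e\nabla\cdot\PP+\bar n_e\bar\U\cdot\Y)-\iint h\,\vv\cdot\Y+\int\bb\cdot(\nabla\wedge\Y+\bar\U\wedge\G).
\]
Integrating the remaining terms by parts, we arrive at
\begin{equation}\label{dual}
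\frac d{dt}\Big(\iint hg+\int\bb\cdot\ba\Big)=\langle\mathcal L(W,\psi),Z\rangle+\langle(W,\psi),\mathcal L^\dagger Z\rangle .
\end{equation}
The test functions that we need are constructed in section~\ref{sec:wkb}.

\begin{prop}[Decaying adjoint solution]\label{adjoint}
Let $V^{in}$ be a regular datum with an unstable line. There are $\gamma,T_0>0$ and a real phase $S(t,x)$ on the tube, with $S(0)=S^{in}$, such that for $t\le T_0$ the gradient $\nabla S$ is bounded with all its derivatives and $|\nabla S|$ is bounded below. For $k\ge1$ there are smooth functions $Z_k=e^{ikS}(g_k,\ba_k,ikq_k)$, supported in the tube, such that for $t\le T_0$
\begin{align}
\|\jv^{1-4s}g_k\|_{L^2_\vv H^\sigma_x}+\|\ba_k\|_{H^\sigma}+\|q_k\|_{H^\sigma}&\le Ce^{-\gamma kt},\label{Z1}\\
\|\jv^{-r}\mathcal L_1^\dagger Z_k\|_{L^2}+\|\mathcal L_2^\dagger Z_k\|_{L^2}+\|\mathcal L_3^\dagger Z_k\|_{L^2}&\le Ck^{-s}e^{-\gamma kt}.\label{Z2}
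\end{align}
Moreover $\B^{in}\cdot\ba_k(0)=\alpha+O(1/k)$ uniformly, where $\alpha$ is smooth, independent of $k$, and equal to $n_ew_0$ on the unstable line.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{key}]
The function $w_0$ is a nonzero solution of \eqref{line}, so it vanishes on no interval. We can therefore choose $0\le\varpi\in C_c^\infty(\mathcal O)$, supported in the tube, with
\[
c_0:=\frac12\int\varpi\,|\bd|^2|\alpha|^2dx>0 .
\]
Writing $\alpha^*$ for the complex conjugate, we set
\begin{equation}\label{packet}
\bb_k=k^{-s-3/2}\,\re\,\nabla\wedge\big(i\varpi\alpha^*e^{-ikS^{in}}\bd\big).
\end{equation}
This field is divergence free and satisfies \eqref{bk}. Since $\xi\wedge\bd=|\bd|^2\B^{in}$,
\[
k^{s+1/2}\,\bb_k=\varpi|\bd|^2\re\big(\alpha^*e^{-ikS^{in}}\big)\B^{in}+O(1/k).
\]
One integration by parts in the term that contains $e^{2ikS^{in}}$ gives
\begin{equation}\label{lower}
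\int\bb_k\cdot\ba_k(0)\,e^{ikS^{in}}dx=k^{-s-1/2}\big(c_0+O(1/k)\big).
\end{equation}

Suppose that $(f^{in},\B^{in}+\bb_k)\in\mathcal F_N$, and let $V$ be a corresponding solution. We integrate \eqref{dual}, with $Z=Z_k$, from $0$ to $T=\min(T_0,1/N)$. The term at $t=0$ is \eqref{lower}. The term at $t=T$ is $O(e^{-\gamma kT})$. By \eqref{Z2}, the last term of \eqref{dual} contributes $O(k^{-s-1})$.

It remains to bound $\langle R,Z_k\rangle$. We integrate by parts in $x$, using $e^{ikS}=(ik|\nabla S|^2)^{-1}\nabla S\cdot\nabla e^{ikS}$. We do so $\sigma-2$ times for $R_1$ and $R_2$, and $\sigma-1$ times for $R_3$. By \eqref{rest}, \eqref{Z1} and \eqref{count},
\[
\int_0^T|\langle R,Z_k\rangle|\,dt\le Ck^{2-\sigma}\int_0^\infty\Big(t+\frac1k\Big)^\ell e^{-\gamma kt}dt\le Ck^{1-\sigma-\ell}\le Ck^{-s-1}.
\]
Altogether $c_0k^{-s-1/2}\le Ck^{-s-1}$, which is false for large $k$.
\end{proof}

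\subsection{Compactness and conclusion}

\begin{prop}[Limits of bounded solutions]\label{closed}
Let $V^j$ be solutions on $[0,T]$ with resistivities $\eta_j\ge0$, $\eta_j\to0$, and with $\mathcal N_T(V^j)\le N$. If $V^j(0)\to V^{in}$ in $\mathcal X$, then $V^{in}$ has a solution with $\eta=0$ and $\mathcal N_T(V)\le N$. In particular each $\mathcal F_N$ is closed.
\end{prop}

\begin{proof}
The equations bound $\partial_tV^j$ in the norm $\|\cdot\|_{\sigma-2,r-1}$. Lemma~\ref{ell}, applied to $\phi^j(t)-\phi^j(t')$, shows that $\phi^j$ is uniformly Lipschitz in time with values in $L^2$. By the theorems of Rellich and Ascoli, a subsequence of $(V^j,\phi^j)$ converges in $C([0,T];H^{\sigma-1}_{\rm loc})$. The weight $\jv^r$ makes the moments $n_I$ and $\mathbf j$ converge too. All the terms of \eqref{model} then pass to the limit, and the bound persists by lower semicontinuity.
\end{proof}

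\begin{proof}[Proof of Theorem~\ref{main}]
Each of the spaces (i)--(iii) maps continuously into $\mathcal X$, so $\mathcal F_N$ is relatively closed in it. We show that $\mathcal F_N$ contains no nonempty open set $\mathcal U$ of that space.

By Lemma~\ref{dense}, $\mathcal U$ contains a regular datum $V_1$. Add to $V_1$ the perturbation $V_\ep-\Veq$ of Proposition~\ref{bubble}, translated so far in the $x_1$ direction that the vertical cylinder containing its support avoids the supports of $V_1-\Veq$ and $\phi_1$. For small $\ep$ the result is a regular datum in $\mathcal U$. The coefficients of \eqref{line} along the translated axis are those of $V_\ep$, so this datum has an unstable line.

Now add the field $\bb_k$ of Proposition~\ref{key}. Since $\bb_k\to0$ in $H^s$, we obtain for large $k$ a datum in $\mathcal U\setminus\mathcal F_N$. Thus $\bigcup_N\mathcal F_N$ is meagre. The last assertion of the theorem follows from Proposition~\ref{closed}.
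\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
Let $\bb\in C_c^\infty(\mathcal O)$ be divergence free and small in $H^s$, hence in $C^3$. For the field $\B^{in}+\bb$, the line with label $y_0$ is still open and still meets $\mathcal O$. The coefficients of \eqref{line} are constant outside a fixed interval of $z$. As $\|\bb\|_{H^s}\to0$ they converge to the unperturbed ones, uniformly in $z$ and in $\zeta$ near $\zeta_0$. The Wronskians converge as well, and by Hurwitz's theorem the line is still unstable.

So Proposition~\ref{key} applies at a dense set of points of a neighborhood of $0$ in $\mathcal Y$. The closed set $\{\bb:(f^{in},\B^{in}+\bb)\in\mathcal F_N\}$ therefore has no interior point in this neighborhood.
\end{proof}

\section{Closed magnetic lines}\label{sec:closed}

In a periodic box, or in a toroidal vessel, a wave cannot escape along a closed line, and the obstruction becomes pointwise. We consider two geometries:
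\begin{itemize}
\item $\Omega=\mathbb T^3$ and $\lambda\ge0$, with $\theta=x_3$ and $\varrho=1$;
\item $\lambda=0$, and $\Omega$ is a smooth bounded domain of revolution whose closure avoids the axis, with $\theta$ the toroidal angle and $\varrho$ the distance to the axis.
\end{itemize}
In the second case we impose no boundary condition, so the non-existence below is an interior phenomenon. \emph{Invariant} means invariant under the translations or rotations in $\theta$, acting on positions, velocities and vectors. \emph{Poloidal} means orthogonal to $\nabla\theta$. The data are
\begin{equation}\label{sym}
f^{in}=n\,\mu(\vv-\uu),\qquad \B^{in}=\beta\,\nabla\theta,\qquad (n,\uu,\beta)\in H^s(\Omega)\ \text{invariant},\quad\inf n>0 .
\end{equation}

\begin{theo}[Closed lines]\label{tor}
Assume \eqref{indices} and $\eta=0$. The triples $(n,\uu,\beta)$ for which the datum \eqref{sym} has a solution, invariant or not, form a meagre set.
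\end{theo}

For smooth data \eqref{sym}, consider the closed line through an interior point $x_0$ where $\beta\ne0$. The tube is now a small invariant neighborhood of this line, and $S^{in}$ is any smooth invariant function on it with $\xi\neq0$. We keep the definitions \eqref{geom}--\eqref{line}. Since $\partial_z=\B\cdot\nabla$ annihilates invariant scalars, $H$ acts on them as multiplication by $Q$. We call the line \emph{unstable} if $Q$, evaluated at $x_0$, has an isolated zero $\zeta_0$ with $\im\zeta_0>0$, and we set $w_0=1$.

\begin{prop}[A pointwise criterion]\label{point}
The line through $x_0$ is unstable as soon as, at $x_0$,
\begin{equation}\label{baro}
\nabla\beta\wedge\nabla(\varrho^2n)\ne0\quad\text{if }\lambda=0,\qquad\quad \uu\cdot\nabla n_e\ne0\quad\text{if }\lambda>0 .
\end{equation}
\end{prop}

\begin{proof}
At $x_0$ we may take for $\xi$ any poloidal unit vector. From \eqref{geom}--\eqref{line},
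\[
\frac Q\zeta=\omega\Big(\frac{n_e^2}{|\B|^2}+M\Big)-\xi\cdot\mathbf D,\qquad \chi=n\,\chi_\mu(\omega+\xi\cdot\mathbf C),
\]
with $\chi_\mu$ as in Appendix~\ref{ap:max}. The poloidal vectors $\mathbf C,\mathbf D$ are
\[
\begin{array}{lll}
\mathbf C=n^{-1}\nabla\beta\wedge\nabla\theta,&\quad\mathbf D=\nabla(\varrho^2n/\beta)\wedge\nabla\theta,&\quad\text{if }\lambda=0,\\[2mm]
\mathbf C=\uu-u_3\be_3,&\quad\mathbf D=\beta^{-1}\nabla n_e\wedge\be_3-n_en\beta^{-2}\mathbf C,&\quad\text{if }\lambda>0 .
\end{array}
\]
In both cases \eqref{baro} says that $\mathbf C$ and $\mathbf D$ are linearly independent.

Let $\xi_0$ be orthogonal to $\mathbf D$. Then $\xi_0\cdot\mathbf C\ne0$, and Lemma~\ref{maxw} shows that $\im\chi\ne0$ at $(\xi,\omega)=(\xi_0,0)$. Near this point $K=n_e^2|\B|^{-2}+M$ is therefore smooth, holomorphic in $\omega$, and its imaginary part has a fixed nonzero sign. For $\xi$ near $\xi_0$, the equation $\omega K=\xi\cdot\mathbf D$ has a simple root near $0$, and
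\[
\im\zeta=\im\omega=(\xi\cdot\mathbf D)\,\im(1/K).
\]
The factor $\xi\cdot\mathbf D$ changes sign at $\xi_0$, so $\im\zeta>0$ on one side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tor}]
Propositions~\ref{apriori} and~\ref{closed} only use the product rules and Lemma~\ref{ell}, which hold in both geometries. Proposition~\ref{adjoint} is proved for closed lines as well in section~\ref{sec:wkb}, with invariant functions $Z_k$. These are supported in the tube, so \eqref{dual} has no boundary term.

We take the cutoff $\varpi$ invariant in \eqref{packet}. Then $\bb_k$ is the curl of an invariant poloidal field. It is invariant and parallel to $\nabla\theta$, so adding it preserves the class \eqref{sym}. The proof of Proposition~\ref{key} now shows that no smooth datum \eqref{sym} with an unstable line is an interior point of $\mathcal F_N$ relative to this class.

Such data are dense. Smooth invariant triples are dense, by averaging over $\theta$. If $\lambda=0$, an arbitrarily small smooth invariant change of $n$ and $\beta$ ensures $\beta\ne0$ and \eqref{baro} at a given point. If $\lambda>0$, we first make $n$ nonconstant, so that $\nabla n_e\ne0$ at some point, and then we add small constants to $\uu$ and $\beta$. Hence the closed sets $\mathcal F_N$ are nowhere dense.
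\end{proof}

\section{Construction of the adjoint solution}\label{sec:wkb}

We prove Proposition~\ref{adjoint}. We write the proof for an open line and give the changes for a closed line at the end.

\subsection{The phase and the amplitudes}

The equation $\partial_tS+\bar\U\cdot\nabla S=0$, $S(0)=S^{in}$, determines a formal series in $t$ on the tube. We let $S$ be a Borel sum of it, with $S-S^{in}$ bounded together with all its derivatives. The induction equation reads $\partial_t\bar\B=\nabla\wedge(\bar\U\wedge\bar\B)$ up to a flat error. It follows that $(\partial_t+\bar\U\cdot\nabla+\nabla\cdot\bar\U)(\bar\B\cdot\nabla S)$ is flat. Since $\bar\B\cdot\nabla S=0$ at $t=0$,
\begin{equation}\label{flat}
\partial_tS+\bar\U\cdot\nabla S\qquad\text{and}\qquad\bar\B\cdot\nabla S\qquad\text{are flat.}
\end{equation}
We choose $T_0\le1$ so that $|\nabla S|$ is bounded below for $t\le T_0$.

Fix $\delta<\frac12\im\zeta_0$ so small that, on the disc $|\zeta-\zeta_0|\le2\delta$, the function $\mathcal W(y_0,\cdot)$ is defined and vanishes only at $\zeta_0$. We shrink $D$ so that, for $y\in\overline D$, the function $\mathcal W(y,\cdot)$ is still defined on this disc and has no zero on the closure of the annulus
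\[
\mathcal C=\{\delta/2<|\zeta-\zeta_0|<2\delta\}.
\]
Let $D'\subset D$ be a closed disc centered at $y_0$. For $m\ge0$, let $\mathcal A_m$ be the Fr\'echet space of smooth amplitudes $A=(g(x,\vv),\ba(x),q(x))$, supported in $y\in D'$, such that
\[
|\nabla_{x,\vv}^lg|\le C_{l,l'}\langle z\rangle^{-l'}\jv^{m+l},\qquad |\nabla^l\ba|+|\nabla^lq|\le C_{l,l'}\langle z\rangle^{-l'}\qquad\text{for all }l,l'.
\]
Let $\mathcal E_m$ be the set of functions of the fast time $\tau\ge0$ of the form
\begin{equation}\label{contour}
A(\tau)=\frac1{2\pi i}\oint_{|\zeta-\zeta_0|=\delta}e^{i\zeta\tau}\hat A(\zeta)\,d\zeta,\qquad \hat A:\mathcal C\to\mathcal A_m\ \text{holomorphic}.
\end{equation}
They are $O(e^{-2\gamma\tau})$ in $\mathcal A_m$, where $2\gamma=\im\zeta_0-\delta>0$. Multiplication by $\tau$ preserves $\mathcal E_m$, since it replaces $\hat A$ by $i\partial_\zeta\hat A$.

\subsection{The leading operator}

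We insert $Z=e^{ikS}(g,\ba,ikq)$ in \eqref{adj}, where $A=(g,\ba,q)$ depends on $\tau=kt$. We drop the bars and set
\[
\xi=\nabla S,\qquad w=\frac{\B\cdot\ba}{n_e},\qquad p=\int f\,\xi\cdot\nabla_\vv g\,d\vv .
\]
The sign $\simeq$ means equality, after division by $e^{ikS}$, up to terms of degree at most zero in $k$ and terms that contain a flat factor.

The Hall term $\nabla\wedge\Y$ is of second order, but our phase makes it of size $k$ only. To see this, put $(\mathcal D\mathbf A)_i=\B\cdot\nabla A_i+\mathbf A\cdot\partial_i\B$, so that $\B\wedge(\nabla\wedge\mathbf A)=\nabla(\B\cdot\mathbf A)-\mathcal D\mathbf A$. With $\mathbf A=e^{ikS}\ba$, we get
\[
n_e\Y=\B\wedge\PP+\mathcal D\mathbf A-\nabla(\B\cdot\mathbf A),\qquad
\nabla\wedge\Y=\nabla\wedge\frac{\B\wedge\PP+\mathcal D\mathbf A}{n_e}-\nabla\frac1{n_e}\wedge\nabla(\B\cdot\mathbf A).
\]
By \eqref{flat}, $\mathcal D$ commutes with $e^{ikS}$ up to a flat term. Therefore
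\[
\Y\simeq-ikw\,\xi,\qquad \nabla\cdot\PP\simeq ikp,\qquad \partial_t\mathbf A+\U\wedge\G\simeq k\,\partial_\tau\ba-ik(\U\cdot\ba)\,\xi,
\]
\begin{equation}\label{curlY}
\nabla\wedge\Y\simeq\frac{ik}{n_e}\Big[p\,\B+\xi\wedge\big(\mathcal D\ba-w\nabla n_e\big)\Big].
\end{equation}

We evaluate the last expression at $t=0$, writing
\[
\ba=\frac{n_ew}{|\B|^2}\,\B+w_1\bd+w_2\,\xi .
\]
Since $\xi=\bd\wedge\B$, we have $\xi\wedge\mathbf c=(\bd\cdot\mathbf c)\B-(\B\cdot\mathbf c)\bd$ for every vector $\mathbf c$. Since $\nabla\wedge\xi=0$ and $\nabla\cdot\B=0$, we also have $\B\cdot\nabla\bd-\bd\cdot\nabla\B=(\nabla\cdot\bd)\B$. This gives
\[
\B\cdot\mathcal D\ba=\partial_z(n_ew),\qquad \bd\cdot\mathcal D\ba=\partial_z(|\bd|^2w_1)-n_ew\,\nabla\cdot\bd .
\]
So the bracket in \eqref{curlY} equals $\big(p+\partial_z(|\bd|^2w_1)-\kappa w\big)\B-n_e\,\partial_zw\,\bd$.

We normalize the adjoint system as
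\[
\mathcal T^kA=\frac{e^{-ikS}}{ik}\big(\mathcal L_1^\dagger Z,\ \mathcal L_2^\dagger Z,\ -c_k^{-1}\mathcal L_3^\dagger Z\big),
\]
with $c_k=n_e$ if $\lambda=0$ and $c_k=\lambda^2k^2|\xi|^2$ if $\lambda>0$. Apart from the $\tau$ derivatives and the flat terms, $\mathcal T^k$ is a polynomial in $1/k$ whose coefficients are operators depending smoothly on $t$. These operators map $\mathcal A_m$ to $\mathcal A_{m+2}$; the largest loss comes from $\vv\cdot\nabla g$ and $\mathbf F\cdot\nabla_\vv g$. We substitute $t=\tau/k$ and use Taylor's formula. For $A\in\mathcal E_m$ and $\tau\le kT_0$ this yields
\begin{equation}\label{exp}
\mathcal T^kA=\sum_{l=0}^{s+2}k^{-l}\,\mathcal T_lA+O\big(k^{-s-3}e^{-\gamma\tau}\big)\qquad\text{in }\mathcal A_{m+2}.
\end{equation}
The flat terms belong to the error, because $t^le^{-\gamma kt}\le C_lk^{-l}$. For $l\ge1$ the operator $\mathcal T_l$ is polynomial in $\tau$, so it maps $\mathcal E_m$ to $\mathcal E_{m+2}$.

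The leading operator $\mathcal T_0$ has its coefficients frozen at $t=0$. In the representation \eqref{contour}, $-i\partial_\tau$ becomes $\zeta$. Omitting hats, the equation $\mathcal T_0A=(\Sigma_1,\ \Sigma_2\B/n_e+\Sigma_3\bd+\Sigma_4\xi,\ \Sigma_5)$ is thus implied by
\begin{equation}\label{lead}
\left\{\begin{array}{ll}
\big(\zeta+(\vv-\U)\cdot\xi\big)g+w\,\vv\cdot\xi+q=\Sigma_1,&\quad(a)\\[2mm]
\zeta n_e^2|\B|^{-2}w+p+\partial_z(|\bd|^2w_1)-\kappa w=\Sigma_2,&\quad(b)\\[2mm]
\zeta w_1-\partial_zw=\Sigma_3,&\quad(c)\\[2mm]
\zeta w_2-\U\cdot\ba=\Sigma_4,&\quad(d)\\[2mm]
q-T_\lambda p/n_e+w\,(\U-\U_\lambda)\cdot\xi=\Sigma_5.&\quad(e)
\end{array}\right.
\end{equation}

\subsection{Reduction to the field line equation}

Equations (a) and (e) give
\begin{equation}\label{gsol}
g=-w+\frac{\omega w-T_\lambda p/n_e+\Sigma_1-\Sigma_5}{\zeta+(\vv-\U)\cdot\xi}.
\end{equation}
This is consistent with $p=-\int g\,\xi\cdot\nabla_\vv f\,d\vv$ if and only if
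\[
p=\omega Mw+p_\Sigma,\qquad p_\Sigma=-\frac1{1+T_\lambda\chi/n_e}\int\frac{(\Sigma_1-\Sigma_5)\,\xi\cdot\nabla_\vv f}{\zeta+(\vv-\U)\cdot\xi}\,d\vv .
\]
Eliminating $w_1$ between (b) and (c), we find the operator \eqref{line}:
\begin{equation}\label{red}
H(y,\zeta)w=\zeta(\Sigma_2-p_\Sigma)-\partial_z(|\bd|^2\Sigma_3).
\end{equation}

For $\zeta\in\mathcal C$ this equation is solved by Lemma~\ref{green} in Appendix~\ref{ap:green}. Then $p$, $g$, $w_1$ and $q$ are given by the formulas above, and (d) gives $w_2$ after division by $\zeta-\U\cdot\xi\neq0$. The reciprocal of the denominator in \eqref{gsol} has derivatives of order $l$ bounded by $C_l\jv^l$. So a source that is holomorphic with values in $\mathcal A_m$ produces a solution of the same kind. We have shown that
\begin{equation}\label{onto}
\mathcal T_0A=\Sigma\quad\text{has a solution }A\in\mathcal E_m\text{ for every }\Sigma\in\mathcal E_m .
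\end{equation}

We also need a nonzero solution of the homogeneous equation. Let $\varpi_0(y)$ be smooth, supported in $D'$, with $\varpi_0(y_0)=1$. We solve \eqref{lead} with
\[
\Sigma_2=\varpi_0(y)\,\frac{\big(H(y_0,\zeta)w_0\big)(z)}{\zeta\,(\zeta-\zeta_0)}
\]
and all the other sources equal to zero. Let $A_0\in\mathcal E_0$ be the corresponding integral \eqref{contour}. Since $H(y_0,\zeta_0)w_0=0$, the source is holomorphic in the whole disc $|\zeta-\zeta_0|<2\delta$. Its contour integral vanishes, and so $\mathcal T_0A_0=0$. At $y=y_0$ the solution of \eqref{red} is $w_0/(\zeta-\zeta_0)$. Hence the component $w$ of $A_0(0)$ equals $w_0$ on the unstable line.

\subsection{Iterations}

By \eqref{onto} we can choose successively $A_j\in\mathcal E_{2j}$, for $1\le j\le s+2$, such that
\[
\mathcal T_0A_j=-\sum_{l=1}^j\mathcal T_lA_{j-l}.
\]
We define
\[
(g_k,\ba_k,q_k)(t)=\sum_{j=0}^{s+2}k^{-j}A_j(kt).
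\]
The derivatives of $g_k$ of order at most $\sigma$ grow at most like $\jv^{3s+4}$. Since $s\ge8$, this gives \eqref{Z1}. By \eqref{exp}, the image of this amplitude under $\mathcal T^k$ is $O(k^{-s-3}e^{-\gamma kt})$ in $\mathcal A_{2s+6}$. Undoing the normalization costs at most $k^3$, and \eqref{Z2} follows. The last assertion of Proposition~\ref{adjoint} holds with $\alpha=n_ew$, where $w$ is the component of $A_0(0)$.

For a closed line as in section~\ref{sec:closed}, the Taylor coefficients of $\bar V$, $\bar\phi$ and $S$ are invariant, and so are their Borel sums. All the operators above then preserve invariant amplitudes. We let $y$ label the closed lines, and in the definition of $\mathcal A_m$ we replace the decay in $z$ by invariance. The terms containing $\partial_z$ disappear from \eqref{lead}, the function $Q$ takes the place of $\mathcal W$, and \eqref{red} is solved by dividing by $Q$. Nothing else changes, and Proposition~\ref{adjoint} is proved in both cases. \qed

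\appendix

\section{Products and the electron density}\label{ap:ell}

We use the following standard facts in dimension three, on $\R^3$, $\mathbb T^3$ or a smooth bounded domain. For $m\ge2$, multiplication by an element of $H^m$ is bounded on $H^{m'}$ for $0\le m'\le m$, and
\begin{equation}\label{tame}
\|uu'\|_{H^m}\le C\big(\|u\|_{H^2}\|u'\|_{H^m}+\|u\|_{H^m}\|u'\|_{H^2}\big).
\end{equation}
If $\Phi$ is smooth and $\bar u,u$ remain in a bounded set of $H^m$, then Taylor's formula and Moser's composition estimate give, for $0\le m'\le m$,
\begin{equation}\label{moser}
\begin{aligned}
\|\Phi(\bar u+u)-\Phi(\bar u)\|_{H^{m'}}&\le C\|u\|_{H^{m'}},\\
\|\Phi(\bar u+u)-\Phi(\bar u)-\Phi'(\bar u)u\|_{H^m}&\le C\|u\|_{H^2}.
\end{aligned}
\end{equation}

\begin{lemme}\label{ell}
Let $\Omega$ be $\R^3$ or $\mathbb T^3$, or a smooth bounded domain if $\lambda=0$. Let $c-1\in H^m$, $m\ge2$, with $\inf c>0$. Then $c-\lambda^2\Delta$ has an inverse which is bounded on $H^{m'}$ for $0\le m'\le m$. Its norm is controlled by $\lambda$, $\inf c$ and $\|c-1\|_{H^m}$.
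\end{lemme}

\begin{proof}
For $\lambda=0$ we divide by $c$. For $\lambda>0$, the Lax--Milgram lemma solves $(c-\lambda^2\Delta)\psi=u$ with an $L^2$ bound. The identity $(1-\lambda^2\Delta)\psi=u+(1-c)\psi$ then gives the higher norms by induction.
\end{proof}

\begin{lemme}\label{dense}
Regular data are dense in each of the spaces (i)--(iii) of Theorem~\ref{main}.
\end{lemme}

\begin{proof}
Divergence free fields in $C_c^\infty(\R^3)$ are dense among the divergence free fields of $H^s$, which takes care of $\B$. In case (ii) we truncate and mollify $n-1$ and $\uu$. In case (i) we first replace $f$ by $(1-\varpi)\mu+\varpi f$, where $0\le\varpi(x)\le1$ is a wide cutoff. We then truncate $\varpi f$ in $\vv$ and mollify it. These operations preserve $f\ge0$, and they suffice when $\lambda=0$.

When $\lambda>0$ we must also localize $\phi$. At this point $n_I-1\in C_c^\infty$ and $n_I>0$, and \eqref{model}-a) has a solution $\phi\in H^\infty$. To see this, modify $e^\phi$ outside $[\ln\inf n_I,\ln\sup n_I]$ so that its derivative is bounded above and below by positive constants, minimize the associated convex functional on $H^1$, and apply the maximum principle and elliptic regularity. Choose $\tilde\phi\in C_c^\infty$ close to $\phi$ in $H^{s+2}$, and put $\tilde n=e^{\tilde\phi}-\lambda^2\Delta\tilde\phi$. The distribution $f\tilde n/n_I$ is close to $f$ and gives a regular datum. It is a local Maxwellian if $f$ is one.
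\end{proof}

\section{Response of the Maxwellian}\label{ap:max}

Let $\mu_1$ be the one dimensional Maxwellian with temperature $T_I$. For the datum $\Veq$ and $|\xi|=1$, the functions in \eqref{resp} and \eqref{line} are
\[
\chi_\mu(\zeta)=\frac1{T_I}\int_\R\frac{v\,\mu_1(v)}{\zeta+v}\,dv,\qquad M_\mu=\frac{\chi_\mu}{1+T_\lambda\chi_\mu},\qquad Q_\mu=\zeta^2(1+M_\mu).
\]

\begin{lemme}\label{maxw}
The function $\chi_\mu$ extends from $\im\zeta>0$ to an entire function, and $\im\chi_\mu(\zeta)=\pi\zeta\mu_1(\zeta)/T_I$ for real $\zeta$. Near the origin, $M_\mu=M_0+iM_1\zeta+O(\zeta^2)$ with $M_0,M_1>0$. For $\im\zeta>0$ we have $1+T_\lambda\chi_\mu\ne0$ and $Q_\mu\notin[0,\infty)$.
\end{lemme}

\begin{proof}
The extension is obtained by shifting the contour of integration. The Plemelj formula gives the imaginary part on the real axis, and also $T_I\chi_\mu=1+i\pi\mu_1(0)\zeta+O(\zeta^2)$. Hence
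\[
M_0=\frac1{T_I+T_\lambda},\qquad M_1=\frac{\pi\mu_1(0)\,T_I}{(T_I+T_\lambda)^2}.
\]
For $\im\zeta>0$, put $u=\zeta^2\notin[0,\infty)$. Since $\mu_1$ is even, $T_I\chi_\mu=\int v^2\mu_1(v)(v^2-u)^{-1}dv$. If $u<0$, then $\chi_\mu>0$ and $Q_\mu<0$. Otherwise $\im\chi_\mu$ and $\im(u\chi_\mu)$ both have the sign of $\im u$. Then $1+T_\lambda\chi_\mu\neq0$, and the imaginary part of $(uM_\mu)^{-1}=(u\chi_\mu)^{-1}+T_\lambda u^{-1}$ has the opposite sign. So $\im Q_\mu=\im u+\im(uM_\mu)\ne0$.
\end{proof}

\section{Green function on an open line}\label{ap:green}

\begin{lemme}\label{green}
In the setting of section~\ref{sec:wkb}, let $\Sigma(z,y,\zeta)$ be smooth, supported in $y\in D'$, rapidly decreasing in $z$ with all its derivatives, and holomorphic in $\zeta\in\mathcal C$. Then $H(y,\zeta)w=\Sigma$ has a unique solution that decays as $z\to\pm\infty$, and this solution has the same properties.
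\end{lemme}

\begin{proof}
Uniqueness follows from $\mathcal W\ne0$. The solution is
\[
w(z)=\frac1{\mathcal W}\int_\R w_-\big(\min(z,z')\big)\,w_+\big(\max(z,z')\big)\,\Sigma(z')\,dz' .
\]
Near $+\infty$ both $w_-$ and $w_+$ are combinations of $e^{\nu_+z}$ and $e^{-\nu_+z}$, and likewise near $-\infty$ with $\nu_-$. The exponents and the coefficients are smooth in $y$ and holomorphic in $\zeta$, and $\re\nu_\pm\ge c>0$. The derivatives of order $l$ in $y$ of the kernel are therefore bounded by $C_l\langle z\rangle^l\langle z'\rangle^le^{-c|z-z'|}$, and the same holds after one derivative in $z$. This gives the rapid decay of $w$, $\partial_zw$ and all their $y$ derivatives. The higher $z$ derivatives are read from the equation.
\end{proof}

\end{document}
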